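\documentclass[preprint,prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Upper bounds on lepton flavor violation $B^0\to l_i^\pm l_j^\mp$
beyond the Mass Insertion Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the lepton flavor violating (LFV) decays
$B^0\to e\mu,\ e\tau,\ \mu\tau$ can be at one loop in the $U(1)_X$SSM, the
$U(1)_X$ extension of the minimal supersymmetric standard model (MSSM). We sum
all mass insertions and prove a closed-form upper bound, valid for arbitrary
sfermion flavor mixing, phases and singlet gaugino masses. Take squark, slepton
and chargino masses above $1.5$, $0.7$ and $1.1$~TeV, $5\le\tan\beta\le25$,
$g_X=0.4$ and $g_{YX}=0.1$. Then $Br(B^0\to e\tau)$ and $Br(B^0\to\mu\tau)$ are
below $3.6\times10^{-9}$. They are below $2.7\times10^{-10}$ if the left-right
blocks of the down squark and slepton mass matrices do not exceed
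$10^5~{\rm GeV}^2$. Without left-right mixing, explicit spectra come within a
factor of about six of the bound. For an $e$--$\mu$ slepton insertion of
$500~{\rm GeV}^2$ we find $Br(B^0\to e\mu)<10^{-14}$ for any squark mixing. The
rates $10^{-8}$--$10^{-7}$ previously reported for the $\tau$ modes cannot be
reached at one loop. The bounds also hold in the MSSM.
\end{abstract}
\maketitle

\section{Introduction}

The decays $B^0\to l_i^\pm l_j^\mp$ change quark flavor and lepton flavor at the
same time. Their rates in the standard model are negligible, so a signal would
establish new physics. Table~\ref{tab:exp} lists the experimental limits.

\begin{table}[h]
\caption{Limits at 90\% CL and expected sensitivities, as collected in
Ref.~\cite{Wang}.}
\label{tab:exp}
\begin{tabular}{c|c|c}\hline
decay mode & upper limit & future sensitivity\\\hline
$B^0\to e\mu$ & $1.0\times10^{-9}$ & $9\times10^{-11}$\\
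$B^0\to e\tau$ & $1.6\times10^{-5}$ & --\\
$B^0\to\mu\tau$ & $1.2\times10^{-5}$ & $3\times10^{-6}$\\\hline
\end{tabular}
\end{table}

In supersymmetric models with $R$ parity these decays first arise from box
diagrams. Wang {\it et al.}~\cite{Wang} studied the boxes of the $U(1)_X$SSM in
the Mass Insertion Approximation (MIA). They concluded that $Br(B^0\to e\mu)$ can
reach $10^{-12}$ and that the $\tau$ modes can reach $10^{-8}$--$10^{-7}$. Other
studies point to smaller rates. Dedes, Ellis and Raidal~\cite{DER} scanned seesaw
versions of the MSSM with flavor-universal soft terms at the unification scale.
They found $Br(B_s\to\mu\tau)\lesssim10^{-14}$ where the boxes dominate, and up to
$4\times10^{-9}$ from two-loop Higgs double penguins. A recent scan of the
$R$-symmetric model gives about $10^{-10}$ for the $\tau$ modes~\cite{Sun}.

The one-loop amplitudes are known in the mass eigenstate basis, both in the
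MSSM~\cite{DRT,Dreiner} and for generic scalars and fermions~\cite{Arnan}. Their
relation to the MIA through functions of mass matrices is given in
Ref.~\cite{FET}. Wino boxes with large squark mixing were analyzed for the lepton
flavor conserving transition $b\to sl^+l^-$ in Ref.~\cite{AS}. A scan of such
formulas covers only the points it samples. To our knowledge, no bound on the LFV
rates is known that holds for every flavor structure.

We prove such a bound here. It depends only on the couplings and on lower limits
for three masses, and it improves when the sfermion mixing is known to be small.
Section~II gives the couplings. Section~III contains the amplitudes and the proof.
In Section~IV we evaluate the bound, compare it with Ref.~\cite{Wang}, and give
spectra that approach it. Section~V is the discussion and conclusion.

\section{The main content of $U(1)_X$SSM}

The gauge group is $SU(3)_C\times SU(2)_L\times U(1)_Y\times U(1)_X$. The model
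adds right-handed neutrinos and the singlets $\hat\eta,\hat{\bar\eta},\hat S$ to
the MSSM. We use the superpotential and soft terms of Ref.~\cite{Wang}, with
$\mu'_H=\mu+\lambda_Hv_S/\sqrt2$. The charges $(Y^Y,Y^X)$ that we need are
\begin{equation}
Q:(\tfrac16,0),\qquad D\equiv d^c:(\tfrac13,\tfrac12),\qquad
L:(-\tfrac12,0),\qquad E\equiv e^c:(1,\tfrac12).
\end{equation}
Below, $I\in\{Q,D\}$ and $J\in\{L,E\}$. A bar denotes the other member of a pair,
so $\bar Q=D$ and $\bar L=E$.

We collect the twelve charged and neutral electroweak Weyl fermions in a vector
$\chi$ with mass term $-\frac12\chi^T{\cal M}\chi$. They form an $SU(2)_L$
triplet (the winos), two doublets (the higgsinos) and five singlets
$(\tilde B,\lambda_{\tilde X},\tilde\eta,\tilde{\bar\eta},\tilde S)$. The
projectors on these three spaces are $P_3$, $P_2$ and $P_1$.

Write ${\cal M}={\cal M}_0+{\cal M}_1$. The first part is block diagonal, with
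masses $M_2$ on the triplet and $\mu'_H$ on the doublets. We allow any singlet
block. The second part is linear in $v_u,v_d$ and connects the doublets only to
the triplet and the singlets. Its charged entries are $g_2v_{u,d}/\sqrt2$. Its
neutral gaugino rows are multiples of $(-v_d,v_u)$, and its singlino row is a
multiple of the orthogonal vector $(v_u,v_d)$. Its operator norm therefore obeys
\begin{equation}
\|{\cal M}_1\|\le\hat m\equiv\frac v{\sqrt2}\max\Big\{g_2,\ |\lambda_H|,\
\sqrt{\tfrac12[g_1^2+g_2^2+(g_X+g_{YX})^2]}\Big\}.
\end{equation}

In two-component notation~\cite{DHM}, a left-handed quark or lepton field $f$
interacts through ${\cal L}=-f\chi^T\Phi^f+{\rm h.c.}$, where
\begin{align}
\Phi^{d_k}&={\bf u}_Q\tilde d_k^*+y_{d_k}{\bf h}^0\tilde d_k^c
 +g_2{\bf w}^+\tilde u_k^*-{\bf h}_u^+\tilde U^c_k,&
\Phi^{d^c_k}&={\bf u}_D\tilde d_k^{c*}
 +y_{d_k}({\bf h}^0\tilde d_k-{\bf h}_d^-\tilde u_k),\nonumber\\
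\Phi^{l_k}&={\bf u}_L\tilde l_k^*+y_{l_k}{\bf h}^0\tilde l_k^c
 +g_2{\bf w}^+\tilde\nu_k^*,&
\Phi^{l^c_k}&={\bf u}_E\tilde l_k^{c*}
 +y_{l_k}({\bf h}^0\tilde l_k-{\bf h}_d^-\tilde\nu_k).
\label{vertices}
\end{align}
Here ${\bf w}^{0,+}$, ${\bf h}^0$, ${\bf h}_u^+$ and ${\bf h}_d^-$ are unit
vectors along $\tilde W^{0,+}$, $\tilde H_d^0$, $\tilde H_u^+$ and $\tilde H_d^-$.
The field $\tilde u_k$ is the $SU(2)_L$ partner of $\tilde d_k$, and
$\tilde U^c_k=\sum_ny_{u_n}V_{nk}\tilde u^c_n$. The coefficient vector of
$\tilde U^c_b$ has norm at most $y_t$. That of $\tilde U^c_d$ has norm
$y_0\simeq y_t|V_{td}|$.

The neutral gauge couplings are
\begin{equation}
{\bf u}_I=-w_I{\bf w}^0+{\bf b}_I,\qquad
{\bf b}_I=\sqrt2\,\big(g_1Y^Y_I,\ g_{YX}Y^Y_I+g_XY^X_I\big),
\end{equation}
and likewise for $J$. The vector ${\bf b}_I$ lies in the
$(\tilde B,\lambda_{\tilde X})$ plane, $w_Q=w_L=g_2/\sqrt2$, and $w_D=w_E=0$. We
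write $u_I=|{\bf u}_I|$ and $b_I=|{\bf b}_I|$.

Let $l$ be the lighter final lepton and $l'$ the heavier one. We call $d,l$ the
light legs and $b,l'$ the heavy legs. Throughout the paper we make the following
standard approximations.
\begin{itemize}
\item We work at one loop and neglect external momenta in the loop.
\item We set the masses and Yukawa couplings of $d$ and $l$ to zero. This drops
terms proportional to $m_d/m_b$ and $m_l/m_{l'}$.
\item We neglect the neutrino Yukawa coupling, which is of order $10^{-6}$ for a
generic TeV-scale seesaw.
\end{itemize}
We do not expand in any sparticle mixing.

\section{Formulation}

The effective Lagrangian is
\begin{align}
{\cal L}_{\rm eff}=\sum_{X,Y=L,R}\Big[&
C^V_{XY}(\bar d\gamma^\mu P_Xb)(\bar l'\gamma_\mu P_Yl)
+C^S_{XY}(\bar dP_Xb)(\bar l'P_Yl)\nonumber\\
&+\tilde C^V_{XY}(\bar d\gamma^\mu P_Xb)(\bar l\gamma_\mu P_Yl')
+\tilde C^S_{XY}(\bar dP_Xb)(\bar lP_Yl')\Big]+{\rm h.c.}
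\end{align}
Tensor operators do not contribute to a leptonic $B^0$ decay. We use
$\langle0|\bar d\gamma^\mu\gamma_5b|\bar B\rangle=if_Bp^\mu$ and
$\langle0|\bar d\gamma_5b|\bar B\rangle=-if_Bm_B^2/m_b$. Taking $m_b$ at the
sparticle scale accounts for the QCD running of the scalar operators.

The two charge assignments and the two helicities of $l$ give four amplitudes
that do not interfere. Their sum is
\begin{equation}
Br(B^0\to l^\pm l'^\mp)={\cal B}\sum_{I,J}|a_{IJ}|^2,\qquad
{\cal B}=\frac{\tau_Bf_B^2m_Bm_{l'}^2}{64\pi}
\Big(1-\frac{m_{l'}^2}{m_B^2}\Big)^2.
\label{rate}
\end{equation}
With $\Lambda=2m_B^2/(m_bm_{l'})$, the amplitudes are
\begin{align}
a_{QL}&=C^V_{LL}-C^V_{RL}+\tfrac12\Lambda\,(C^S_{RL}-C^S_{LL}),\nonumber\\
a_{DL}&=\tilde C^V_{LL}-\tilde C^V_{RL}
+\tfrac12\Lambda\,(\tilde C^S_{LR}-\tilde C^S_{RR}).
\label{amps}
\end{align}
Exchanging $L\leftrightarrow R$ on the right gives $a_{DE}$ and $a_{QE}$,
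respectively.

\subsection{The box diagrams to all orders in the mass insertions}

The tree-level couplings of the neutral bosons conserve flavor. A one-loop
penguin therefore conserves either quark flavor or lepton flavor, and only the
sfermion boxes contribute.

Let $t=-k^2$ be the squared Euclidean loop momentum. The propagator of $\chi$ is
described by two dimensionless matrices,
\begin{equation}
\Omega=t\,(t+{\cal M}{\cal M}^\dagger)^{-1},\qquad
N=\sqrt t\,{\cal M}^\dagger(t+{\cal M}{\cal M}^\dagger)^{-1}.
\end{equation}
Their singular values are $t/(t+m^2)$ and $\sqrt t\,m/(t+m^2)$, where $m$ runs
over the fermion masses. Hence $\|\Omega\|\le1$ and $\|N\|\le\frac12$. Integrating
out $\chi$ for constant external fields gives the squark--slepton mixing terms
\begin{equation}
{\cal L}_{\rm mix}=\sum_{q,l}\Big[\frac{(ql)}{\sqrt t}\,\Phi^{qT}N\Phi^l
+\frac{(l^\dagger\bar\sigma^\mu q)}t\,\Phi^{l\dagger}\Omega\,i\partial_\mu\Phi^q\Big]
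+{\rm h.c.}
\end{equation}

The boxes are the second-order term
\begin{equation}
{\cal L}_{\rm eff}=\frac12\int_0^\infty\frac{t\,dt}{16\pi^2}\,
\langle{\cal L}_{\rm mix}{\cal L}_{\rm mix}\rangle .
\end{equation}
The brackets contract the sfermions with the exact propagators
$G=(t+M^2)^{-1}$, where $M^2$ is the full sfermion mass matrix. The product of
the two loop momenta averages to $-tg_{\mu\nu}/4$ for a term times a conjugate
term, and to $+tg_{\mu\nu}/4$ for two terms of the same kind. We also use the
Fierz identities
\begin{align}
(z_1^\dagger\bar\sigma^\mu z_2)(z_3^\dagger\bar\sigma_\mu z_4)
&=2(z_1^\dagger z_3^\dagger)(z_2z_4),\nonumber\\
(z_1z_3)(z_2z_4)&=-\tfrac12(z_1z_2)(z_3z_4)+\text{tensor}.
\end{align}

Abbreviate $\Omega(f,f')=\Phi^{f\dagger}\Omega\Phi^{f'}$ and
$N(f,f')=\Phi^{fT}N\Phi^{f'}$. The three kinds of operator then have the
coefficients
\begin{align}
(q_1^\dagger\bar\sigma^\mu q_2)(l_3^\dagger\bar\sigma_\mu l_4):\ \ &
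-\frac1{64\pi^2}\int_0^\infty\! dt\,\big\langle\Omega(q_1,l_4)\Omega(l_3,q_2)
-2N(q_2,l_4)N(q_1,l_3)^*\big\rangle,\label{CV}\\
(q_1q_2)(l_3^\dagger l_4^\dagger):\ \ &
+\frac1{32\pi^2}\int_0^\infty\! dt\,\big\langle\Omega(l_3,q_1)\Omega(l_4,q_2)
+(3\leftrightarrow4)\big\rangle,\label{CS}\\
(q_1q_2)(l_3l_4):\ \ &
-\frac1{32\pi^2}\int_0^\infty\! dt\,\big\langle N(q_1,l_3)N(q_2,l_4)
+(3\leftrightarrow4)\big\rangle.\label{CN}
\end{align}
These are the known box coefficients~\cite{DRT,Arnan}, written as functions of
the mass matrices in the spirit of Ref.~\cite{FET}. They include the crossed
Majorana boxes. Right-handed currents follow from
$\bar d\gamma^\mu P_Rb=-b^{c\dagger}\bar\sigma^\mu d^c$.

We label each operator by its light legs: $I=Q$ for $d_L$, $I=D$ for $d_R$, $J=L$
for $l_L$ and $J=E$ for $l_R$. By Eq.~(\ref{amps}), $a_{IJ}$ contains
\begin{itemize}
\item the vector operators $(Q,J)$ and $(D,J)$,
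\item the scalar operator $(I,J)$ of type~(\ref{CS}),
\item the scalar operator $(\bar I,J)$ of type~(\ref{CN}).
\end{itemize}

\subsection{Bounds on the propagators}

Our assumptions on the spectrum are
\begin{equation}
m^2_{\rm squarks}\ge x_q,\qquad m^2_{\rm sleptons,\ sneutrinos}\ge x_l,\qquad
|M_2|^2,\ |\mu'_H|^2\ge x_\chi\ge\hat m^2.
\label{masses}
\end{equation}
For the sneutrinos, $M^2$ is the Hermitian matrix in the basis
$(\tilde\nu,\tilde\nu^*)$, so splittings between CP-even and CP-odd states are
included. The first lemma is an elementary matrix form of the GIM mechanism.

\medskip\noindent{\bf Lemma 1.} {\it Let $M^2\ge x>0$ and $G=(t+M^2)^{-1}$. Let
$P$ be an orthogonal projector, and let $a,b$ be unit vectors with $Pa=a$ and
$Pb=0$. Then}
\begin{equation}
|a^\dagger Gb|\le\frac1{t+x}\min\Big\{\frac12,\ \frac{\|PM^2(1-P)\|}x\Big\}.
\end{equation}

\noindent{\it Proof.} The eigenvalues of $G$ lie in $[0,(t+x)^{-1}]$, so
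$G-\frac12(t+x)^{-1}$ has norm at most $\frac12(t+x)^{-1}$. The subtracted term
does not contribute between orthogonal vectors. This gives the first bound. For
the second, $P(t+M^2)G(1-P)=0$ implies
\begin{equation}
PG(1-P)=-(t+PM^2P)^{-1}\,PM^2(1-P)\,G(1-P).
\end{equation}
The first and last factors each have norm at most $(t+x)^{-1}\le1/x$ on the
spaces where they act. $\square$
\medskip

Let $\theta_q/(t+x_q)$ bound the propagators that join a gauge vertex of $d$ to a
vertex of $b$, with the sfermion fields normalized to one. Let
$p_d\theta_q/(t+x_q)$ bound those down squark propagators that also change
chirality. Define $\theta_l$ and $p_e$ in the same way for $l$ and $l'$. Lemma~1
permits three choices.
\begin{enumerate}
\item For every spectrum, $\theta_q=\theta_l=\frac12$ and $p_d=p_e=1$.
\item Let $P$ project on the left-handed states, and let $\Delta^{LR}$ be the
left-right block of $M^2$. We may take $\theta_q=\theta_l=\frac12$,
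$p_d=2\|\Delta_d^{LR}\|/x_q$ and $p_e=2\|\Delta_e^{LR}\|/x_l$.
\item Let $P$ project on the sleptons of flavor $l$, and let $\Delta_l$ be the
larger of the norms $\|PM^2(1-P)\|$ for charged sleptons and sneutrinos. We may
take $\theta_l=\Delta_l/x_l$ and $p_e=1$.
\end{enumerate}

For the fermion lines, fix $\epsilon$ with $\hat m/\sqrt{x_\chi}\le\epsilon\le1$
and define
\begin{gather}
r=\frac t{t+x_\chi},\qquad\rho=r+\epsilon^2,\qquad
c_{IJ}=b_Ib_J+2\epsilon^2(w_Iu_J+b_Iw_J),\nonumber\\
s_{IJ}=w_Iw_Jr+c_{IJ},\qquad k_{IJ}=w_Iw_J+c_{IJ}.
\end{gather}

\noindent{\bf Lemma 2.} {\it For any singlet mass matrix and any phases:}
\begin{enumerate}
\item[(i)] {\it the blocks of $\Omega$ and $N$ between $P_2$ and $1-P_2$ have norm
at most $\epsilon$;}
\item[(ii)] $\|P_2\Omega P_2\|\le\rho$, $\ \|P_3\Omega P_3\|\le\rho$, {\it and}
$\ |{\bf h}^{0T}N{\bf h}^0|\le\epsilon^2$;
\item[(iii)] $|{\bf u}_I^\dagger\Omega{\bf u}_J|\le s_{IJ}$ {\it and}
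$|{\bf u}_I^TN{\bf u}_J|\le\frac12k_{IJ}$.
\end{enumerate}

\noindent{\it Proof.} Introduce
\begin{equation}
{\mathbb M}=\begin{pmatrix}0&{\cal M}\\{\cal M}^\dagger&0\end{pmatrix},\qquad
R=\Big(1+\frac{i{\mathbb M}}{\sqrt t}\Big)^{-1}
=\begin{pmatrix}\Omega&-iN^\dagger\\-iN&\Omega^T\end{pmatrix}.
\end{equation}
Since ${\mathbb M}$ is Hermitian, $\|R\|\le1$. Define ${\mathbb M}_1$ and $R_0$ in
the same way from ${\cal M}_1$ and ${\cal M}_0$, and let the projectors act on
both copies. The resolvent identities are
\begin{equation}
R-R_0=-iR_0{\mathbb M}_1R/\sqrt t=-iR\,{\mathbb M}_1R_0/\sqrt t .
\label{resolvent}
\end{equation}
For $a=2,3$ we have $\|P_aR_0\|/\sqrt t\le(t+x_\chi)^{-1/2}$. Thus
$P_aR_0{\mathbb M}_1/\sqrt t$ and ${\mathbb M}_1R_0P_a/\sqrt t$ have norm at most
$\epsilon$. Because $R_0$ is block diagonal, this proves (i), for $R$ as well as
for $\Omega$ and $N$.

The matrix ${\mathbb M}_1$ only connects $P_2$ with $1-P_2$. Inserting (i) back
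into Eq.~(\ref{resolvent}) therefore shows that
\begin{equation}
P_2(R-R_0)P_2,\qquad P_3(R-R_0)(1-P_2),\qquad(1-P_2)(R-R_0)P_3
\label{second}
\end{equation}
have norm at most $\epsilon^2$. On the doublets and the triplet, the unmixed
$\Omega$ is at most $r$. The unmixed $N$ has no $\tilde H_d^0\tilde H_d^0$ entry.
This proves (ii).

For (iii), split ${\bf u}_I$ and ${\bf u}_J$ into triplet and singlet parts. The
unmixed wino contributes at most $w_Iw_Jr$ to $\Omega$ and $\frac12w_Iw_J$ to $N$.
The exact singlet block contributes at most $b_Ib_J$ and $\frac12b_Ib_J$. By
Eq.~(\ref{second}), the rest is at most $\epsilon^2(w_Iu_J+b_Iw_J)$ in both
cases. $\square$

\subsection{The upper bound}

Put $\zeta=y_0/\theta_q$. Let $\delta_{IJ}$ equal one for $(I,J)=(Q,L)$ and zero
otherwise. We define three nonnegative functions of $t$:
\begin{align}
V_{IJ}={}&\tfrac12(s_{IJ}^2+k_{IJ}^2)
+2\epsilon k_{IJ}(p_dy_bu_J+p_ey_{l'}u_I)
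+p_dp_ey_by_{l'}(k_{IJ}+2\epsilon^2u_Iu_J)\nonumber\\
&+\delta_{IJ}\,g_2^2(g_2\rho+\epsilon\zeta)(g_2\rho+\epsilon y_t),
\label{V}\\[4pt]
S_{IJ}={}&s_{IJ}\big[y_by_{l'}\rho
+\epsilon(p_ey_bu_{\bar J}+p_dy_{l'}u_{\bar I})
+p_dp_es_{\bar I\bar J}\big]\nonumber\\
&+(\epsilon y_bu_J+p_ds_{\bar IJ})(\epsilon y_{l'}u_I+p_es_{I\bar J})
+\delta_{IJ}\,g_2y_by_{l'}\rho\,(g_2\rho+\epsilon\zeta),
\label{S}\\[4pt]
S'_{IJ}={}&\tfrac12k_{IJ}\big[y_by_{l'}\epsilon^2
+\epsilon(p_ey_bu_{\bar J}+p_dy_{l'}u_{\bar I})
+\tfrac12p_dp_ek_{\bar I\bar J}\big]\nonumber\\
&+(\epsilon y_bu_J+\tfrac12p_dk_{\bar IJ})
(\epsilon y_{l'}u_I+\tfrac12p_ek_{I\bar J})
+\delta_{IJ}\,\epsilon g_2y_by_{l'}(\epsilon g_2+\tfrac12\zeta).
\label{Sp}
\end{align}
They are integrated with the weight
\begin{equation}
{\cal K}[F]=\int_0^\infty\frac{F(t)\,dt}{(t+x_q)(t+x_l)}.
\end{equation}

\noindent{\bf Theorem.} {\it With the approximations of Section~II, every spectrum
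that satisfies Eq.~(\ref{masses}) has}
\begin{gather}
Br(B^0\to l^\pm l'^\mp)\le{\cal B}\Big(\frac{\theta_q\theta_l}{64\pi^2}\Big)^2
\sum_{I,J}{\cal A}_{IJ}^2,\nonumber\\
{\cal A}_{IJ}={\cal K}\big[V_{QJ}+V_{DJ}+\Lambda(S_{IJ}+S'_{\bar IJ})\big].
\label{main}
\end{gather}

\noindent{\it Proof.} By Eqs.~(\ref{rate}) and (\ref{amps}), it suffices to bound
the brackets in Eqs.~(\ref{CV}), (\ref{CS}) and (\ref{CN}) by $V_{IJ}$, $S_{IJ}$
and $S'_{IJ}$, in units of $\theta_q\theta_l/[(t+x_q)(t+x_l)]$. Charge
conservation makes the two fermion lines of a box both neutral or both charged.
We call a box {\it parallel} if its fermion lines join $d$ to $l$ and $b$ to $l'$.
We call it {\it crossed} if they join $d$ to $l'$ and $b$ to $l$.

{\it Neutralino boxes.} The light legs have only the vertices ${\bf u}_I$ and
${\bf u}_J$. Attach the bound on each sfermion propagator to its heavy leg. By
Eq.~(\ref{vertices}), the $b$ leg then has the following weights:
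\begin{itemize}
\item in a vector operator, $1$ on ${\bf u}_I$ and $p_dy_b$ on ${\bf h}^0$;
\item in a scalar operator, $p_d$ on ${\bf u}_{\bar I}$ and $y_b$ on ${\bf h}^0$.
\end{itemize}
The $l'$ leg has the same weights with $J$, $p_e$ and $y_{l'}$.

A scalar coefficient is the sum of a parallel and a crossed box. Applying Lemma~2
to each fermion line gives the first term of Eq.~(\ref{S}) or (\ref{Sp}) for the
parallel box, and the second term for the crossed box.

In a vector coefficient, the terms with four gauge vertices share the same
sfermion propagators. They combine to
$|{\bf u}_I^\dagger\Omega{\bf u}_J|^2-2|{\bf u}_I^TN{\bf u}_J|^2$. Since
$s_{IJ}\le k_{IJ}$, the modulus of this difference is at most
\begin{equation}
\max\{s_{IJ}^2,\tfrac12k_{IJ}^2\}\le\tfrac12(s_{IJ}^2+k_{IJ}^2).
\end{equation}
For the other terms put $e_1=\epsilon(p_dy_bu_J+p_ey_{l'}u_I)$ and
$e_2=p_dp_ey_by_{l'}$. Lemma~2 and $\|\Omega\|\le1$ bound them as follows:
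\begin{equation}
\begin{array}{c|c|c}
&\text{parallel}&\text{crossed}\\\hline
\Omega\Omega&k_{IJ}(e_1+e_2)&k_{IJ}e_1+\epsilon^2e_2u_Iu_J\\
2NN^*&k_{IJ}(e_1+\epsilon^2e_2)&k_{IJ}e_1+2\epsilon^2e_2u_Iu_J
\end{array}
\end{equation}
In Eq.~(\ref{CV}), one of the two products is parallel and the other is crossed.
Either sum is at most $2k_{IJ}e_1+e_2(k_{IJ}+2\epsilon^2u_Iu_J)$. This gives the
first line of Eq.~(\ref{V}).

{\it Chargino boxes.} The right-handed light legs have no charged vertex, so only
$(I,J)=(Q,L)$ occurs. Left-handed legs couple to positive components of $\chi$,
and right-handed legs couple to $\tilde H_d^-$. The matrix $\Omega$ joins equal
charges, while $N$ joins opposite charges. The vertex $\tilde U^c_d$ has weight
$\zeta$, because any squark propagator is at most $(t+x_q)^{-1}$. Exactly one
product of lines survives in each coefficient, and Lemma~2 bounds it by
\begin{align}
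\text{Eq.~(\ref{CV})}:\quad&
g_2(g_2\rho+\epsilon\zeta)\times g_2(g_2\rho+\epsilon y_t),\nonumber\\
\text{Eq.~(\ref{CS})}:\quad&
g_2(g_2\rho+\epsilon\zeta)\times y_by_{l'}\rho,\nonumber\\
\text{Eq.~(\ref{CN})}:\quad&
y_{l'}(\epsilon g_2+\tfrac12\zeta)\times\epsilon g_2y_b .
\end{align}
These are the terms proportional to $\delta_{IJ}$. $\square$
\medskip

The integrand in Eq.~(\ref{main}) is a quadratic polynomial in $r$. The bound is
therefore given in closed form by
\begin{gather}
K_n={\cal K}[r^n]=\frac{\phi_n(x_q)-\phi_n(x_l)}{x_q-x_l},\qquad
\phi_0=\ln\frac x{x_\chi},\nonumber\\
\phi_1=\frac{x\,\phi_0}{x-x_\chi},\qquad
\phi_2=\frac{x^2\phi_0}{(x-x_\chi)^2}-\frac{x_\chi}{x-x_\chi}.
\end{gather}

\subsection{Unbroken limit and degenerate result}

The amplitudes become simple if we drop $v_u$ and $v_d$ from the sparticle mass
matrices. For real parameters, Eqs.~(\ref{amps}) and (\ref{CV})--(\ref{CN}) give
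\begin{equation}
a_{IJ}=-\frac1{64\pi^2}\int_0^\infty\!dt\,G_J
\big[G_QF_{QJ}+G_DF_{DJ}-\Lambda y_by_{l'}G_IH_{IJ}\big].
\label{unbroken}
\end{equation}
Here $G_I$ and $G_J$ are the flavor-changing entries of the four sfermion
propagators, and
\begin{align}
F_{IJ}&=({\bf u}_I^T\Omega{\bf u}_J)^2-2({\bf u}_I^TN{\bf u}_J)^2
+\delta_{IJ}\,g_2^4\Omega_W^2,&
\Omega_W&=\frac t{t+M_2^2},\nonumber\\
H_{IJ}&=\Omega_H\big({\bf u}_I^T\Omega{\bf u}_J+\delta_{IJ}\,g_2^2\Omega_W\big),&
\Omega_H&=\frac t{t+\mu_H'^2}.
\end{align}

Now give the winos, higgsinos and sfermions a common mass $M$, decouple the
singlets, and keep one insertion $\delta_qM^2$ or $\delta_lM^2$ on each
left-handed sfermion line. We need
$\int_0^\infty t^2(1+t)^{-6}dt=\frac1{30}$ and
$\int_0^\infty t(1+t)^{-6}dt=\frac1{20}$. The result is
\begin{equation}
C^V_{LL}=-\frac{g_2^4\,\delta_q\delta_l}{3840\pi^2M^2},\qquad
C^S_{RL}=\frac{g_2^2y_by_{l'}\,\delta_q\delta_l}{640\pi^2M^2}.
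\label{degenerate}
\end{equation}

\section{Numerical analysis}

Every number in this section is an evaluation of the closed expressions above. No
parameter scan is involved. We take the mass limits and the $U(1)_X$ couplings
from Ref.~\cite{Wang}:
\begin{equation}
\sqrt{x_q}=1.5~{\rm TeV},\quad\sqrt{x_l}=0.7~{\rm TeV},\quad
\sqrt{x_\chi}=1.1~{\rm TeV},\quad g_X=0.4,\quad g_{YX}=0.1.
\end{equation}
The lighter chargino mass is at most $(|M_2|^2+g_2^2v_d^2/2)^{1/2}$, and the same
holds with $\mu'_H$ in place of $M_2$. For $\tan\beta\ge5$, a chargino limit of
$1.1$~TeV thus implies our condition on both parameters to within $0.3$~GeV.

The other inputs, with running quantities at the TeV scale, are
\begin{gather}
g_1=0.36,\quad g_2=0.64,\quad|\lambda_H|\le0.64,\quad y_t\le0.9,\quad
y_0\le0.008,\nonumber\\
m_b=2.4~{\rm GeV},\quad m_\tau=1.777~{\rm GeV},\quad m_\mu=0.10566~{\rm GeV},
\nonumber\\
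m_B=5.2797~{\rm GeV},\quad f_B=0.190~{\rm GeV},\quad\tau_B=1.517~{\rm ps}.
\end{gather}
We put $v/\sqrt2=174$~GeV and $y_{b,l'}=\sqrt2\,m_{b,l'}/(v\cos\beta)$, and define
$T=1/(25\cos\beta)$ and $n=m_\tau/m_{l'}$. Then $\hat m=111.4$~GeV, so we may take
$\epsilon=0.102$. We find
\begin{gather}
(K_0,K_1,K_2)=(0.8661,\ 0.4130,\ 0.2716)~{\rm TeV}^{-2},\nonumber\\
(u_Q,u_D,u_L,u_E)=(0.4610,\ 0.3711,\ 0.5240,\ 0.6627),\nonumber\\
y_b=0.3448\,T,\quad y_{l'}=0.2553\,T/n,\quad\Lambda=13.07\,n,\quad
\Lambda y_by_{l'}=1.151\,T^2.
\end{gather}
Table~\ref{tab:int} gives the leading integrals.

\begin{table}[h]
\caption{The constants $c_{IJ}$, and the integrals in ${\rm TeV}^{-2}$ at
$p_d=p_e=\zeta=0$.}
\label{tab:int}
\begin{tabular}{c|c|c|c|c}\hline
$IJ$&$c_{IJ}$&${\cal K}[V_{IJ}]$&${\cal K}[S_{IJ}]/(y_by_{l'})$&
${\cal K}[S'_{IJ}]/(y_by_{l'})$\\\hline
$QL$&0.0290&0.0894&0.1858&0.0069\\
$DL$&0.1015&0.0089&0.0446&0.0022\\
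$QE$&0.0646&0.0036&0.0300&0.0030\\
$DE$&0.2459&0.0524&0.1060&0.0033\\\hline
\end{tabular}
\end{table}

We round all coefficients upward. For the terms containing $p_d$, $p_e$ or
$\zeta$, we use the largest coefficient among the four amplitudes. In
${\rm TeV}^{-2}$ this gives
\begin{align}
{\cal A}_{QL}&\le0.099+0.217\,T^2+{\cal R},&
{\cal A}_{DL}&\le0.099+0.060\,T^2+{\cal R},\nonumber\\
{\cal A}_{QE}&\le0.056+0.039\,T^2+{\cal R},&
{\cal A}_{DE}&\le0.056+0.126\,T^2+{\cal R},
\end{align}
where
\begin{align}
{\cal R}={}&(0.116\,n+0.007)\,Tp_e+0.074\,Tp_d\nonumber\\
&+(0.609\,n+0.027\,T^2)\,p_dp_e+(0.015+0.033\,T^2)\,\zeta.
\end{align}
The theorem becomes
\begin{equation}
Br\le(2\theta_q)^2(2\theta_l)^2\sum_{I,J}{\cal A}_{IJ}^2\times
\begin{cases}8.50\times10^{-10},&l'=\tau,\\3.82\times10^{-12},&l'=\mu.\end{cases}
\label{numbound}
\end{equation}

Table~\ref{tab:br} evaluates this for unrestricted flavor mixing,
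$\theta_q=\theta_l=\frac12$ and $\zeta=0.016$, in three cases:
\begin{itemize}
\item[(a)] $\Delta^{LR}_d=\Delta^{LR}_e=0$, so $p_d=p_e=0$;
\item[(b)] $\|\Delta^{LR}_d\|,\|\Delta^{LR}_e\|\le10^5~{\rm GeV}^2$, so
$p_d=0.089$ and $p_e=0.41$;
\item[(c)] no restriction, so $p_d=p_e=1$.
\end{itemize}
The up squark mixing is arbitrary in all three. For orientation,
$m_b\mu'_H\tan\beta=9\times10^4~{\rm GeV}^2$ at $\mu'_H=1.5$~TeV and
$\tan\beta=25$. Each bound also applies to smaller $\tan\beta$, down to $5$. The
bounds increase with every $b_I$ and $b_J$, so they hold in the MSSM as well.

\begin{table}[h]
\caption{Upper bounds on the one-loop branching ratios, summed over both charge
assignments. The last column gives the rates of the spectra in Section~IV\,C.}
\label{tab:br}
\begin{tabular}{c|c|c|c|c|c}\hline
mode&$\tan\beta$&(a)&(b)&(c)&attained\\\hline
&5&$2.5\times10^{-11}$&$4.8\times10^{-11}$&$1.9\times10^{-9}$&$7.2\times10^{-12}$\\
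$e\tau,\ \mu\tau$&10&$3.4\times10^{-11}$&$7.1\times10^{-11}$&$2.2\times10^{-9}$&$7.2\times10^{-12}$\\
&25&$1.5\times10^{-10}$&$2.7\times10^{-10}$&$3.6\times10^{-9}$&$2.4\times10^{-11}$\\
&50&$1.3\times10^{-9}$&$1.8\times10^{-9}$&$9.4\times10^{-9}$&$5.4\times10^{-10}$\\\hline
&5&$1.2\times10^{-13}$&$6.0\times10^{-12}$&$1.8\times10^{-9}$&$3.2\times10^{-14}$\\
$e\mu$&10&$1.6\times10^{-13}$&$9.7\times10^{-12}$&$2.0\times10^{-9}$&$3.2\times10^{-14}$\\
&25&$6.5\times10^{-13}$&$2.9\times10^{-11}$&$2.4\times10^{-9}$&$1.0\times10^{-13}$\\
&50&$5.5\times10^{-12}$&$9.9\times10^{-11}$&$3.5\times10^{-9}$&$2.4\times10^{-12}$\\\hline
\end{tabular}
\end{table}

\subsection{$B^0\to e\mu$}

Large left-right mixing lifts the helicity suppression of this mode, which
explains the spread between the columns of Table~\ref{tab:br}. Small slepton
flavor mixing suppresses all the terms. The third choice after Lemma~1 multiplies
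column~(c) by $(2\Delta_l/x_l)^2$. For $\tan\beta\le25$ and arbitrary squark
mixing we obtain
\begin{equation}
Br(B^0\to e\mu)<1.0\times10^{-14}
\Big(\frac{\Delta_l}{500~{\rm GeV}^2}\Big)^2.
\label{emu}
\end{equation}
If $M^2_{\tilde L12}$ is the only flavor-changing slepton entry, then
$\Delta_l=|M^2_{\tilde L12}|$.

Ref.~\cite{Wang} reports that the rate can reach the experimental limit
$10^{-9}$ at $M^2_{\tilde L12}=500~{\rm GeV}^2$ and $\tan\beta=20$. For the mass
limits adopted there, Eq.~(\ref{emu}) is five orders of magnitude smaller. Even
a rate of $10^{-12}$ requires $\Delta_l>5\times10^3~{\rm GeV}^2$. For
$\tan\beta\le25$, reaching the future sensitivity $9\times10^{-11}$ requires both
$\Delta_l>4.7\times10^4~{\rm GeV}^2$ and a left-right block above
$10^5~{\rm GeV}^2$.

\subsection{$B^0\to e\tau$ and $B^0\to\mu\tau$}

Column~(c) stays below $10^{-8}$ up to $\tan\beta=50$. The range
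$10^{-8}$--$10^{-7}$ of Ref.~\cite{Wang} is therefore excluded for every flavor
structure, without any use of $\tau\to l\gamma$. For $\tan\beta\le25$ we also have
\begin{equation}
Br(B^0\to l\tau)<1.4\times10^{-11}
\Big(\frac{\Delta_l}{1.5\times10^4~{\rm GeV}^2}\Big)^2.
\end{equation}
The reference value is the upper end of the range of $M^2_{\tilde L13}$ used in
Ref.~\cite{Wang}. At $M^2_{\tilde L13}=300~{\rm GeV}^2$ and $\tan\beta=10$, that
paper finds a rate close to the experimental limit $1.6\times10^{-5}$. Our bound
there is $3.3\times10^{-15}$.

These bounds still allow maximal squark mixing, and typical rates are much
smaller. Take $M=1.5$~TeV, $\delta_qM^2=10^4~{\rm GeV}^2$,
$\delta_l=2\times10^{-3}$ and $\tan\beta=10$, which are close to the degenerate
inputs of Ref.~\cite{Wang}. Equation~(\ref{degenerate}) then gives
$Br(B^0\to l\tau)\simeq2\times10^{-24}$.

The degenerate coefficients printed in Ref.~\cite{Wang} have the same order of
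magnitude as Eq.~(\ref{degenerate}) if they are read as coefficients of the
Lagrangian. Their left-handed neutralino gauge boxes cancel for all masses,
whereas the two terms of Eq.~(\ref{CV}) do not, but this is an effect of order
one. We have not identified the step that produces the much larger numerical
rates in that work.

\subsection{Spectra that approach the bound}

Set the left-right blocks to zero and take $M_2^2=\mu_H'^2=x_\chi$. In each squark
sector $Q,D$, let $(\tilde d+\tilde b)/\sqrt2$ have squared mass $x_q$, and make
the other states very heavy. Do the same for $(\tilde l+\tilde l')/\sqrt2$ in the
sectors $L,E$. Then
\begin{equation}
G_Q=G_D=\frac1{2(t+x_q)},\qquad G_L=G_E=\frac1{2(t+x_l)},
\end{equation}
which saturates the first bound of Lemma~1.

Next make $\tilde B$ and $\lambda_{\tilde X}$ much lighter than the sleptons. This
limit is approached for small soft gaugino masses and large $\lambda_Cv_S$. It
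gives
\begin{equation}
{\bf u}_I^T\Omega{\bf u}_J=w_Iw_Jr+{\bf b}_I\cdot{\bf b}_J,\qquad
{\bf u}_I^TN{\bf u}_J=w_Iw_J\sqrt{r(1-r)}.
\end{equation}
For $IJ=QL,\ DL,\ QE,\ DE$, the products ${\bf b}_I\cdot{\bf b}_J$ are
$-0.0233$, $-0.0665$, $0.0532$ and $0.2264$. Equation~(\ref{unbroken}) gives, in
${\rm TeV}^{-2}$,
\begin{align}
-256\pi^2a_{QL}&=0.0455-0.1810\,T^2,&-256\pi^2a_{DL}&=0.0455+0.0316\,T^2,
\nonumber\\
-256\pi^2a_{QE}&=0.0468-0.0253\,T^2,&-256\pi^2a_{DE}&=0.0468-0.1076\,T^2.
\end{align}
Corrections are of order $v^2$ divided by a squared sparticle mass.

For $\tan\beta=5$ and $10$, a larger rate results if the higgsinos are decoupled,
which removes the $T^2$ terms. With this choice we obtain the last column of
Table~\ref{tab:br}. At the four values of $\tan\beta$, the bound~(a) exceeds the
attained rate by factors of about $3.4$, $4.7$, $5.9$ and $2.2$. The maximal rate
without left-right mixing is thus determined to within these factors.

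These spectra are not meant to satisfy the constraints from $B^0$ mixing or
$l_j\to l_i\gamma$. They show that column~(a) cannot be much improved using mass
limits alone.

\section{Discussion and conclusion}

We have bounded the one-loop rates of $B^0\to l_i^\pm l_j^\mp$ in the $U(1)_X$SSM
to all orders in the mass insertions. The result, Eq.~(\ref{main}), includes all
vector and scalar operators. It holds for arbitrary sfermion flavor mixing and
phases, and it needs no lower limit on the lightest neutralino mass. Flavor data
can only reduce the allowed rates further. If the three mass limits are raised by
a common factor, the bound falls at least as the fourth power of that factor.

For $\tan\beta\le25$, the $\tau$ modes are below $3.6\times10^{-9}$ in general and
below $2.7\times10^{-10}$ for moderate left-right mixing. For $\tan\beta\le50$,
the one-loop rate of $B^0\to\mu\tau$ is more than 300 times below the future
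sensitivity in Table~\ref{tab:exp}. The $e\mu$ mode can approach its future
sensitivity only with large $e$--$\mu$ slepton mixing.

The result has two limitations. First, we have shown that column~(a) is nearly
attained, but we have not shown this for the larger left-right contributions in
columns~(b) and~(c). Second, the theorem concerns the one-loop amplitude with a
negligible neutrino Yukawa coupling, which is the amplitude studied in
Ref.~\cite{Wang}. It does not cover Higgs exchange between two loop-induced
flavor-changing vertices. That two-loop effect can dominate at large $\tan\beta$
when the additional Higgs bosons are light~\cite{DER}. Within the mass and
coupling ranges considered here, a signal in a $\tau$ mode at the planned
sensitivity would have to come from a source other than the sfermion boxes.

\end{document}
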